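\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\tT}{\widetilde{\cal T}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rp}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{HIGGS MULTIPLETS IN ISOTROPIC\\ YANG-MILLS COSMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Higgs fields can interact with a Yang-Mills
condensate in a Friedmann universe whose isotropy is enforced by a
symmetry of the fields. The answer is given for all compact simple
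gauge groups, all representations and all three spatial curvatures.
In the closed and flat cases every nontrivial irreducible multiplet
is allowed, with seven exceptions: the isospins $1,3/2,2,5$ of
$SU(2)$, the triplet and octet of $SU(3)$, and the adjoint of $G_2$.
In the open case the exceptions are the groups $SU(2)$ and $SU(3)$,
the spinorial representations of $Sp(2)$, the fundamental of $Sp(3)$
and the adjoint of $G_2$. Every allowed model has inflating solutions
with the usual Higgs potential. For the $SU(2)$ condensate we also
drop all rotational symmetry of the Higgs field. A homogeneous
multiplet can then source the condensate if and only if the universe
is not open and the isospin is not $1$, $3/2$ or $2$.
\end{abstract}

\section{Introduction}

A non-Abelian field can fill the universe without singling out a
direction, because a gauge transformation can undo a rotation. Write
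the Friedmann-Robertson-Walker (FRW) metric as
\be\label{metric}
 ds^2=-N^2dt^2+a(t)^2\,e^ie^i ,
\ee
where $e^i$ is an orthonormal coframe on $\Sigma_k=S^3,\R^3,H^3$ for
$k=1,0,-1$. Its spin connection obeys
\be\label{structure}
 de^i+\epsilon_{ijl}\,\omega^j\wedge e^l=0,\qquad
 d\omega^i+\tfrac12\epsilon_{ijl}\,\omega^j\wedge\omega^l
 =-\tfrac k2\,\epsilon_{ijl}\,e^j\wedge e^l .
\ee
With $[T_i,T_j]=\epsilon_{ijl}T_l$, the $SU(2)$ Yang-Mills (YM)
condensate is~\cite{Henneaux,GV}
\be\label{cond}
 A=\big(\omega^i+f(t)\,e^i\big)T_i,\qquad
 F=\Big(\dot f\,dt\wedge e^i
 +\tfrac12(f^2-k)\,\epsilon_{ijl}\,e^j\wedge e^l\Big)T_i .
\ee
The theory of symmetric gauge fields~\cite{FM} gives analogous
configurations for larger groups. They were worked out for $SO(n)$
with scalar multiplets in Ref.~\cite{MM}, and for pure $SU(n)$ and
$SO(n)$ fields in Ref.~\cite{DK}.

A Higgs field generally destroys this isotropy, since it gives the
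gauge bosons unequal masses. Gal'tsov and Davydov~\cite{GD,GD0}
compared the triplet with the doublet. They concluded that the doublet
is the only $SU(2)$ Higgs field compatible with (\ref{cond}), and that
it needs a closed universe (for the closed model see also
Ref.~\cite{EHK}). It is now known that the flat universe admits the
doublet~\cite{Alvarez} and a set of three triplets~\cite{AMSW}, while
a single triplet $\Phi(t)$ is inconsistent with it~\cite{Orjuela}.
Each of these results tests a chosen ansatz in a chosen model. We are
not aware of a classification, and the purpose of this paper is to
give one.

Let the gauge group $G$ be compact and connected, and let $\Phi$ take
values in a finite-dimensional real orthogonal representation $V$.
Complex multiplets are regarded as real spaces. Multiplets of real
type, such as integer isospins, are taken real, so a complex triplet
of $SU(2)$ counts as $\rp3+\rp3$. The \emph{flavor group} $\cF$
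consists of the orthogonal maps of $V$ that commute with $G$. The
potential is any smooth function invariant under $G\times\cF$, for
instance a multiple of $(|\Phi|^2-v^2)^2$.

A \emph{symmetry} of $(A,\Phi)$ is an isometry of $\Sigma_k$, combined
with a gauge transformation and a constant flavor transformation, that
leaves both fields unchanged. We call a configuration
\emph{homogeneous} if its symmetries are transitive on $\Sigma_k$. We
call it \emph{FRW-symmetric} if, in addition, the symmetries fixing a
point act irreducibly on the tangent space there. This is exactly the
condition under which symmetry forces the stress tensor to be that of
a perfect fluid. It allows finite rotation groups, an idea used for
solids by Kang and Nicolis~\cite{KN}. A configuration is
\emph{interacting} if the spatial gauge current of $\Phi$ is not
identically zero. Finally, $(G,V)$ is \emph{admissible} for a given
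$k$ if the Einstein-Yang-Mills-Higgs (EYMH) equations have an
interacting FRW-symmetric solution on some time interval.

Take $G$ simple and, without loss of generality, simply connected. Let
$V\neq0$ contain no singlets. We prove the following.
\begin{itemize}
\item[(A)] For $k=1$ and for $k=0$, the pair $(G,V)$ fails to be
admissible if and only if $V$ is a subrepresentation of
\be\label{listA}
 \rp3+\rp3+\rp4+\rp5+\rp{11}\ \text{ of } SU(2),\qquad
 \rp3+\rp8\ \text{ of } SU(3),\qquad\text{or}\qquad
 \rp{14}\ \text{ of } G_2 .
\ee
\item[(B)] For $k=-1$ it fails to be admissible exactly in these
cases: $G=SU(2)$ or $SU(3)$; $G=Sp(2)=Spin(5)$ and all multiplets are
spinorial; $G=Sp(3)$ and all multiplets are $\rp6$; $G=G_2$ and all
multiplets are $\rp{14}$.
\end{itemize}
Thus the doublet is one of infinitely many allowed $SU(2)$ multiplets.
For $SU(5)$, $Spin(10)$ or $E_6$, every charged multiplet is allowed
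for every curvature.

A stress tensor may also be isotropic without a symmetry to enforce
it; see Ref.~\cite{BT} for a recent example in another setting. For
the condensate (\ref{cond}) we cover this possibility as well.
\begin{itemize}
\item[(C)] Let $V$ be one $SU(2)$ multiplet of isospin $I>0$, with a
potential depending on $|\Phi|^2$. A homogeneous interacting solution
with the metric (\ref{metric}) and the gauge field (\ref{cond}) exists
if and only if $k\ne-1$ and $I\neq1,\frac32,2$. The exclusion of
$k=-1$ holds for any Higgs content and any potential. For
$I=\frac12,1,2$ the statement holds without assuming homogeneity.
\end{itemize}

\section{Symmetric condensates}

In units with Newton's constant equal to one, the action is
\be\label{action}
 S=\int\Big\{\frac{R}{16\pi}-\frac14\ip{F_{\mu\nu}}{F^{\mu\nu}}
 -\frac12\ip{D_\mu\Phi}{D^\mu\Phi}-U(\Phi)\Big\}\sqrt{-g}\,d^4x .
\ee
Here $D=d+A$, and the gauge coupling is absorbed in the invariant
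scalar product on the Lie algebra $\g$. The YM equation is
$D^\mu F_{\mu\nu}=J_\nu$, with the current defined by
\be\label{current}
 \ip{J_\mu}{\xi}=\ip{\xi\Phi}{D_\mu\Phi},\qquad \xi\in\g .
\ee

Let $\cT\subset SO(3)$ be the tetrahedral group, of order 12, and let
$\tT\subset SU(2)$ be its double cover. The group $\cT$ is generated
by its elements of order three, so it has no subgroup of index two.
Its action on $\R^3$ remains irreducible over $\C$. Consider two
algebraic conditions on $(G,V)$, with tetrahedral and with full
rotational symmetry. In both, $\Lambda_i$ denotes the image of the
$i$-th basis vector under a linear map $\Lambda:\R^3\to\g$.
\begin{itemize}
\item[(T)] There are a closed subgroup
$\Gamma\subset\cT\times G\times\cF$ projecting onto $\cT$, a
$\Gamma$-fixed vector $\phi\in V$ and a $\Gamma$-equivariant map
$\Lambda$ such that the $\Lambda_i\phi$ are not all zero.
\item[(R)] There are a homomorphism $\lambda:SU(2)\to G$, an
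$SU(2)$-fixed vector $\phi\in V$ and an $SU(2)$-equivariant map
$\Lambda$ such that the $\Lambda_i\phi$ are not all zero.
\end{itemize}
Restriction to $\tT$ shows that (R) implies (T). In this section we
prove, for any compact connected $G$, the criterion
\be\label{criterion}
 \text{admissible for }k=1
 \iff\text{admissible for }k=0\iff\text{(T)},\qquad
 \text{admissible for }k=-1\iff\text{(R)} .
\ee

We begin with necessity. Let $\cS$ be the symmetry group of an
interacting FRW-symmetric configuration. A symmetry commutes with
parallel transport in time, so it is determined by its action over one
slice. There it is an isometry of the Kaluza-Klein metric which $A$
defines on the principal bundle, together with an element of $\cF$.
Hence $\cS$ is a Lie group, and the stabilizer of a point of
$\Sigma_k$ is compact.

Choose an event where the spatial current is nonzero, and put
$\phi=\Phi$ and $\Lambda_i=J_i$ there. The stabilizer acts at this
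event through a compact subgroup of $O(3)\times G\times\cF$. It fixes
$\phi$, and $\Lambda$ is equivariant. By (\ref{current}),
$\ip{\Lambda_i\phi}{D_i\Phi}=\ip{J_i}{J_i}>0$, so the $\Lambda_i\phi$
are not all zero.

The image $Q$ of the stabilizer in $O(3)$ is irreducible. The group
$\{q\det q:\,q\in Q\}$ is then a closed irreducible subgroup of
$SO(3)$. It is tetrahedral, octahedral, icosahedral or $SO(3)$, and so
it contains $\cT$ in suitable axes. The squares of its elements lie in
$Q$, and $\cT$ is generated by squares, so $\cT\subset Q$. Taking for
$\Gamma$ the elements lying over $\cT$ gives (T).

The open universe imposes more. The Killing fields of $\Sigma_k$ are
spanned by rotations $L_i$ about the chosen point and translations
$P_i$, with
\[
 [L_i,L_j]=\epsilon_{ijl}L_l,\qquad [L_i,P_j]=\epsilon_{ijl}P_l,\qquad
 [P_i,P_j]=k\,\epsilon_{ijl}L_l .
\]
Those generated by $\cS$ form a $\cT$-invariant subalgebra, whose
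values span the tangent space. By Schur's lemma it is either the whole
algebra or the span of $P_i+cL_i$ with $c$ real. Since
\be\label{closure}
 [P_1+cL_1,\,P_2+cL_2]=2c\,(P_3+cL_3)+(k-c^2)L_3 ,
\ee
the second case requires $c^2=k$. For $k=-1$ the Lie algebra of $\cS$
therefore maps onto $so(3,1)$, and by Levi's theorem this map splits.
The resulting copy of $so(3,1)$ has no flavor part, because a
noncompact simple algebra has no nonzero homomorphism to a compact
one. Its rotation subalgebra integrates to the homomorphism $\lambda$
required in (R).

We turn to sufficiency. For $k=0,1$ regard $\Sigma_k$ as a Lie group,
with a left-invariant coframe for which $\omega^i=ce^i$ and $c^2=k$.
Rotations act on it as group automorphisms. Given (T), take
\be\label{ansT}
 A=A_0(t)\,dt+A_i(t)\,e^i,\qquad \Phi=\Phi(t),\qquad
 B_i=\tfrac12\epsilon_{ijl}[A_j,A_l]-2cA_i ,
\ee
where $A_0$ and $\Phi$ are $\Gamma$-fixed, $(A_i)$ is
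$\Gamma$-equivariant, and $B_i$ is the resulting magnetic field. These
are all the fields invariant under $\Sigma_k\rtimes\Gamma$. Given (R),
for any $k$, use the bundle associated by $\lambda$ with the spin
bundle, put $\lambda_i=d\lambda(T_i)$, and take~\cite{FM,DK}
\be\label{ansR}
 A=\omega^i\lambda_i+A_0(t)\,dt+A_i(t)\,e^i,\qquad \Phi=\Phi(t),\qquad
 B_i=\tfrac12\epsilon_{ijl}[A_j,A_l]-k\lambda_i ,
\ee
with $SU(2)$ in the role of $\Gamma$. These are all the fields
invariant under the lifted orientation-preserving isometries. In both
cases the action per unit comoving volume is, up to a total
derivative,
\be\label{reduced}
 \int\Big\{\frac{3}{8\pi}\Big(kNa-\frac{a\dot a^2}{N}\Big)
 +\frac{a|D_tA_i|^2+a^3|D_t\Phi|^2}{2N}
 -\frac{N|B_i|^2}{2a}-\frac{Na}{2}|A_i\Phi|^2-Na^3U\Big\}dt ,
\ee
with summation over $i$.

No field equation is lost in this reduction. This is an instance of
symmetric criticality~\cite{Palais}, and it can be checked directly.
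For an invariant variation of an invariant configuration, the
variation of the covariant Lagrangian is the Euler-Lagrange term plus
the divergence of an invariant vector. By irreducibility that vector
has no spatial part. The equations of (\ref{reduced}) therefore say
that the full Euler-Lagrange expressions are orthogonal to all
invariant variations. These expressions are themselves invariant, so
they vanish.

In the gauge $N=1$, $A_0=0$ we have a regular system of second order
for $a,A_i,\Phi$. The constraints say that its energy and the Noether
charges of the residual gauge transformations vanish, so they are
preserved in time. With $H=\dot a/a$, the gravitational equations are
\be\label{friedmann}
 H^2+\frac{k}{a^2}=\frac{8\pi}{3}\Big(\ve_{\rm YM}
 +\frac{|\dot\Phi|^2}{2}+\frac{|A_i\Phi|^2}{2a^2}+U\Big),\qquad
 \frac{\ddot a}{a}=\frac{8\pi}{3}\big(U-|\dot\Phi|^2-\ve_{\rm YM}\big),
\ee
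where $\ve_{\rm YM}=|\dot A_i|^2/(2a^2)+|B_i|^2/(2a^4)$. Choose any
$a>0$ and the initial data
\be\label{data}
 A_i=\alpha\Lambda_i,\qquad \Phi=\beta\phi,\qquad
 \dot A_i=0,\qquad\dot\Phi=0,\qquad \alpha\beta\neq0 .
\ee
The gauge charges vanish. For large $\alpha$ the first equation in
(\ref{friedmann}) has a real solution $H$. The resulting solution is
interacting, because $\ip{J_i}{A_i}=|A_i\Phi|^2>0$. This proves
(\ref{criterion}). When (R) holds, the construction does not use the
flavor invariance of $U$.

The inflationary mechanism of Ref.~\cite{GD} is present in all these
models. Suppose that $V$ has no singlets, so that $\Phi=0$ is a
critical point of $U$, and that $U(0)>0$. For $\beta=0$ we have
$\Phi\equiv0$ and $\ve_{\rm YM}\propto a^{-4}$. If $a$ is large
initially and $H>0$, this solution exists for all later times, with
$\ddot a>0$ and $a\to\infty$. By continuous dependence on the data, a
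small $\beta\neq0$ gives an interacting solution with more than any
prescribed number of $e$-folds of accelerated expansion.

\section{Open universe}

We now decide when (R) holds for simple $G$. The conditions on $\phi$
are linear. Hence (R) holds for $V$ if and only if it holds for one
irreducible constituent of the complexification of $V$. It also passes
from a subgroup to the whole group: it is enough to find a constituent
satisfying (R) in the restriction of $V$.

To find constituents we use the standard \emph{addition rule}. If the
representations with highest weights $\nu,\nu'$ contain those with
highest weights $\mu,\mu'$ of a connected subgroup, then $\nu+\nu'$
contains $\mu+\mu'$. Indeed, in the Borel-Weil realization the two
highest vectors for the subgroup are holomorphic sections of line
bundles on a connected manifold. Their product is a nonzero highest
vector of weight $\mu+\mu'$. Related uses of this structure for
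$sl_2$ subalgebras can be found in Refs.~\cite{WZ,TS}. We use Dynkin
labels, and we need only the branchings of the fundamental
representations~\cite{MP}.

The following cases satisfy (R).
\begin{itemize}
\item \emph{$Sp(2)$, nontrivial and not spinorial.} Let $(1,0)=\rp4$
and $(0,1)=\rp5$, so that $(p,q)$ is spinorial for odd $p$. In terms
of the spins of $SU(2)\times SU(2)$,
\be\label{sp2}
 \rp4\to[\tfrac12,0]+[0,\tfrac12],\qquad
 \rp5\to[\tfrac12,\tfrac12]+[0,0] .
\ee
For even $p$, the representation $(p,q)$ contains $[I,I]$ with
$I=p/4+q/2>0$. The diagonal $SU(2)$ fixes a vector $\phi\neq0$ in
$[I,I]$. The generators of the first factor form a triplet $\Lambda_i$
that does not annihilate it.

\item \emph{$SU(4)$, nontrivial; $G_2$, nontrivial and not $\rp{14}$.}
Use the subgroups $SO(3)\subset SU(3)\subset G$. We have
$su(4)=u(3)\oplus\mathfrak m$ and $\g_2=su(3)\oplus\mathfrak m$, where
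$\mathfrak m\cong\C^3$ is a sum of two real $SO(3)$ triplets. The
subalgebra generated by $\mathfrak m$ is an ideal, and so it equals
$\g$. Hence $\mathfrak m$ annihilates no nonzero vector of a
nontrivial irreducible representation, and any $SO(3)$ singlet gives
(R). The representations $(2,0)$ and $(0,2)$ of $SU(3)$ contain such
singlets. By the addition rule it suffices to find an $SU(3)$
constituent with two even labels.

For $SU(4)$ the branchings are
\[
 \rp4\to(1,0)+(0,0),\qquad \rp6\to(1,0)+(0,1),\qquad
 \bar{\rp4}\to(0,1)+(0,0).
\]
Thus $(p,q,r)$ contains $(q,0)$, which settles even $q$. For odd $q$
it contains $(q+1,0)$ if $p>0$, and $(0,q+1)$ if $r>0$. There remains
$(0,q,0)$. Since $\rp6\to\rp5+\rp1$ under $Sp(2)$, it contains the
representation $(0,q)$ of $Sp(2)$, and the previous case applies.

For $G_2$, with $(1,0)=\rp7$ and $(0,1)=\rp{14}$, the branchings are
\be\label{g2}
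 \rp7\to(1,0)+(0,1)+(0,0),\qquad \rp{14}\to(1,1)+(1,0)+(0,1).
\ee
Again $(p,q)$ contains $(q,0)$. For odd $q$ it contains $(q+1,0)$ if
$p>0$, and $(q-1,2)$ if $q\geq3$. Only $\rp{14}$ is left.

\item \emph{$Sp(3)$, nontrivial and not $\rp6$.} Under $Sp(2)$ we have
$\rp6\to\rp4+\rp1+\rp1$, and the other two fundamental representations
both contain $\rp5$. So $(p,q,r)$ contains $(0,q+r)$, and $(p,0,0)$
contains $(2,0)$ for $p\ge2$. The first case applies.

\item \emph{All other simple groups except $SU(2)$ and $SU(3)$.} Their
algebras are $su(n)$ with $n\geq5$, $so(n)$ with $n\geq7$, $sp(n)$
with $n\geq4$, and $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,
\mathfrak e_8$. Each contains $su(4)=so(6)$, since $sp(n)\supset u(n)$
and the last four contain $so(9)$. A nontrivial representation of a
simple algebra is faithful. It therefore has a nontrivial $SU(4)$
constituent.
\end{itemize}
In the remaining cases (R) fails. Note that the triplet $\lambda_i$
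annihilates $\phi$, so (R) needs at least two triplets in $\g$.
\begin{itemize}
\item $su(2)$ has room for only one. Under its two classes of $su(2)$
subalgebras, $su(3)$ decomposes as $\rp3+\rp5$ or
$\rp3+\rp2+\rp2+\rp1$, again with one triplet.
\item For $Sp(2)$ and nontrivial $\lambda$, the defining
representation restricts to $\rp2+\rp1+\rp1$, $\rp2+\rp2$ or $\rp4$.
In the first case its symmetric square, the adjoint, has one triplet.
In the other two $\lambda(-1)=-1$, so a spinorial representation has
no fixed vector.
\item The $\rp6$ of $Sp(3)$ would contain the singlet $\phi$ and the
triplet $\Lambda_i\phi$. Integer spins occur with even multiplicity in
a symplectic representation, so this needs dimension at least eight.
\item The $\rp{14}$ of $G_2$ does not satisfy even (T), as we show in
the next section.
\end{itemize}
This proves (B).

\section{Closed and flat universes}

Since (R) implies (T), only the exceptions in (B) remain to be
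examined. The flavor group preserves each isotypic component $W^n$ of
$V$, where $W$ is real-irreducible. Hence (T) holds for $V$ if and
only if it holds for one such component. The operators on $W$
commuting with $G$ form an algebra $\K=\R$, $\C$ or $\Hq$. The flavor
group of $W^n$ is accordingly $O(n)$, $U(n)$ or $Sp(n)$. It recombines
the components of $\phi=(\phi_1,\dots,\phi_n)$ linearly over $\K$.

This gives a way to lock color to flavor. Suppose that, for some
$\lambda:SU(2)\to G$,
\be\label{lock}
 \begin{array}{c}
 W\text{ has a }\lambda(\tT)\text{-invariant }\K\text{-subspace of
 dimension }d\leq n\\
 \text{which the }\lambda_i\text{ do not all annihilate.}
 \end{array}
\ee
Take an orthonormal basis of this subspace for $\phi_1,\dots,\phi_d$,
and set the other components to zero. Each element of $\tT$ changes
the basis, and a unique flavor rotation of these $d$ components
restores it. The combined transformations form a group $\Gamma$, and
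(T) holds with $\Lambda_i=\lambda_i$.

Conversely, let (T) hold, and let $\bar\Gamma$ be the image of
$\Gamma$ in $G$. Write $\g_\phi$ for the annihilator of $\phi$ in
$\g$. Then:
\begin{itemize}
\item[(i)] $\bar\Gamma$ preserves the $\K$-span of
$\phi_1,\dots,\phi_n$;
\item[(ii)] the complexification of $\g/\g_\phi$ contains an
irreducible three-dimensional representation of $\bar\Gamma$, namely
the image of $\Lambda$.
\end{itemize}

Consider first $G=SU(2)$. By Schur's lemma $\Lambda$ is a multiple of
an orthogonal map, so $\pm\bar\Gamma$ is conjugate to $\tT$. By (i)
and (\ref{lock}), $n$ multiplets of isospin $I$ satisfy (T) if and
only if $n\geq d(I)$. Here $d(I)$ is the least $\K$-dimension of a
nonzero $\tT$-invariant $\K$-subspace of $W$.

For integer $I$ we have $\K=\R$, and an invariant line is fixed
pointwise. The count is familiar from the breaking of $SO(3)$ to
finite groups~\cite{Ovrut}. The spaces fixed by $\cT$ and by its
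normal subgroup $\mathbb Z_2^2$ have the dimensions
\be\label{char}
 \tfrac1{12}\big[2I+1+3(-1)^I+8\chi_I\big],\qquad
 \tfrac14\big[2I+1+3(-1)^I\big],
\ee
where $\chi_I=1,0,-1$ for $I\equiv0,1,2 \bmod 3$. The first vanishes
only for $I=1,2,5$, and the second only for $I=1$. On the second space
$\cT$ acts through $\mathbb Z_3$. Hence every integer spin $I\geq2$
has an invariant real subspace of dimension one or two, and its
complexification has an invariant complex line. Spin one is
irreducible under $\cT$.

For half-integer $I$ we have $\K=\Hq$. The doublet of $\tT$ is
irreducible and of quaternionic type. Whenever it occurs in a
quaternionic representation, one of the irreducible quaternionic
summands is therefore a doublet, that is, a quaternionic line. It
occurs in spin $I$ exactly when
$I\otimes\frac12=(I-\frac12)\oplus(I+\frac12)$ has a $\cT$-fixed
vector. By (\ref{char}) this holds unless $I=\frac32$. For $I=\frac32$
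we have $W=\Hq^2$. The traceless quaternion-Hermitian operators on $W$
form a five-dimensional space. It contains the quadrupole operators,
so it carries spin two. An invariant quaternionic line would give a
$\cT$-fixed element of this space, the traceless part of its
projector, and there is none. Altogether,
\be\label{dI}
 d(1)=3,\qquad d(\tfrac32)=d(2)=d(5)=2,\qquad d(I)=1\ \text{ otherwise}.
\ee
This is the $SU(2)$ entry of (\ref{listA}). The models of
Refs.~\cite{GD,Alvarez} and~\cite{AMSW} realize $d(\frac12)=1$ and
$d(1)=3$.

For the other groups, (\ref{lock}) holds in the following cases.
\begin{itemize}
\item A spinorial representation $(p,q)$ of $Sp(2)$ is quaternionic.
By (\ref{sp2}) it contains $[\frac12,\frac{p-1}2]$, and hence a
doublet of the first $SU(2)$. The $\rp6$ of $Sp(3)$ is also
quaternionic and contains a doublet of an $Sp(1)$ subgroup. One copy
suffices in both cases.
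\item The representation $(p,q)$ of $SU(3)$ contains spin $p+q$ of
$SO(3)$. If $p\neq q$ and $p+q\geq2$, then $\K=\C$ and there is an
invariant complex line. If $p=q\geq2$, then $\K=\R$ and spin $2p$
contains a $\cT$-fixed vector. One copy suffices.
\item Two triplets of $SU(3)$ suffice, by taking the doublet
$\C^2\subset\C^3$ of an $SU(2)$ subgroup. Two copies of $\rp8$, or of
the $\rp{14}$ of $G_2$, suffice because these contain spin two of
$SO(3)$.
\end{itemize}
Three single multiplets remain, and (ii) excludes them.
\begin{itemize}
\item For the $\rp3$ of $SU(3)$, (i) gives $\bar\Gamma\subset U(2)$.
Under $U(2)$ the complexification of $\g/\g_\phi$ splits into pieces
of dimensions $1,2,2$.
\item For the adjoint of $SU(3)$ or $G_2$ we have $\cF=\{\pm1\}$. The
kernel of $\Gamma\to\cF$ still projects onto $\cT$, so we may assume
that $\bar\Gamma$ centralizes $\phi$. The centralizer is a maximal
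torus or a group $U(2)$. A torus has only one-dimensional irreducible
representations. Under $U(2)$, the root spaces outside $\g_\phi$ form
pieces of dimensions $2,2$ for $SU(3)$. For $G_2$ the dimensions are
$2,1,2,2,1,2$ if the root of $U(2)$ is long, and $4,1,4,1$ if it is
short.

Only the four-dimensional pieces could satisfy (ii). Up to a character
they are the space of binary cubics. An invariant three-dimensional
subspace has an invariant line as its orthogonal complement. The roots
of the corresponding cubic form a $\bar\Gamma$-invariant set of one,
two or three points on the Riemann sphere. Rotations preserving such a
set preserve an axis. Hence $\bar\Gamma$ has an abelian subgroup of
index at most two, and its irreducible representations have dimension
at most two.
\end{itemize}
This proves (A).

The criterion (\ref{criterion}) applies to groups that are not simple
as well. Take $SU(2)\times U(1)$ and one multiplet of nonzero
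hypercharge, so that $\K=\C$. The argument given for $SU(2)$ shows
that (T) is equivalent to the existence of a $\tT$-invariant complex
line in a nonzero isospin. The commutator subgroup of $\tT$ is the
double cover of $\mathbb Z_2^2$, and it must fix this line pointwise.
By (\ref{char}), the multiplet is admissible for $k=0,1$ exactly when
its isospin is an integer $I\geq2$. The failure of the electroweak
doublet agrees with Ref.~\cite{EHK}.

\section{Isotropy without rotational symmetry}

We now fix the gauge field (\ref{cond}), put $N=1$, and prove (C). The
stress tensor of (\ref{cond}) is that of a perfect fluid. The YM and
Einstein equations therefore require, for an arbitrary $\Phi(t,x)$,
\be\label{three}
 \ip{T_i\Phi}{\dot\Phi}=0,\qquad
 \ip{T_i\Phi}{D_j\Phi}=\cJ\,\delta_{ij},\qquad
 \ip{D_i\Phi}{D_j\Phi}=s\,\delta_{ij},
\ee
with some function $s$. Here the $T_i$ are taken orthonormal, and
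\be\label{J}
 \cJ(t)=-\ddot f-H\dot f-\frac{2f(f^2-k)}{a^2}.
\ee
The solution is interacting when $\cJ\not\equiv0$. We write
$M_{ij}=\ip{T_i\Phi}{T_j\Phi}$ for the mass matrix. For isospin $I$
its trace is $C|\Phi|^2$, where $C=I(I+1)$.

To construct solutions for $k=0,1$, take $\omega^i=ce^i$ with $c^2=k$,
and $\Phi=h(t)\phi$. Let $\phi$ be a constant unit vector with
\be\label{anti}
 \ip{T_i\phi}{T_j\phi}=\tfrac13\,C\,\delta_{ij}.
\ee
This is the quadrupole condition obeyed by the anticoherent spin
states of Ref.~\cite{Zimba}. For $I=\frac12$ it holds for every unit
vector. For integer $I\geq3$ and half-integer $I\ge\frac52$,
respectively, it is solved by
\begin{align}
 \phi&=\cos\gamma\,|0\rangle
 +\sin\gamma\,\frac{|I\rangle+(-1)^I|{-I}\rangle}{\sqrt2},
 &\sin^2\gamma&=\frac{I+1}{3I},\nonumber\\
 \phi&=\cos\gamma\,|{-\tfrac12}\rangle+\sin\gamma\,|I\rangle,
 &\sin^2\gamma&=\frac{2I+3}{3(2I+1)} .\label{vectors}
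\end{align}
The kets are the standard weight vectors, and the first combination is
real. The weights in each line differ by at least three, so $T_iT_j$
has no cross terms. The matrix in (\ref{anti}) is then diagonal with
its first two entries equal, and $\gamma$ makes the third equal to
$C/3$.

Now $D_i\Phi=(f+c)hT_i\phi$ and $\ip{T_i\phi}{\phi}=0$. The energy
flux vanishes, and (\ref{three}) holds provided that
$\cJ=Ch^2(f+c)/3$. The frame vectors are divergence-free, so
$D_iD_i\Phi=-C(f+c)^2\Phi$. The gradient of $U$ is parallel to $\phi$.
The full EYMH system thus reduces to (\ref{friedmann}), with
$A_i=(f+c)T_i$, together with
\be\label{ode}
 \ddot f+H\dot f+\frac{2f(f^2-k)}{a^2}+\frac C3\,h^2(f+c)=0,\qquad
 \ddot h+3H\dot h+\frac{C(f+c)^2}{a^2}\,h+\frac{dU}{dh}=0 .
\ee
These are the equations of (\ref{reduced}) restricted to this ansatz,
and data as in (\ref{data}) give interacting solutions. The
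interaction has the form $h^2(f+c)^2$ found for the doublet in
Ref.~\cite{GD}; the isospin enters only through $C$. The case $I=5$ is
included although (A) excludes it. Its stress tensor is isotropic with
no symmetry to make it so.

It remains to exclude the other cases. We work on a time interval on
which $\cJ\neq0$. By (\ref{three}) the vectors $T_i\Phi$ are linearly
independent there. The first three cases need no assumption on $\Phi$.
\begin{itemize}
\item For $I=1$ the vectors $T_i\Phi$ are always linearly dependent,
so there is no solution.

\item For $I=\frac12$ the first condition in (\ref{three}) makes
$\dot\Phi$ parallel to $\Phi$. A time-independent rotation of the
frame is a gauge transformation preserving the form (\ref{cond}). We
use it to set $\Phi=h(t,x)\phi$ with $\phi$ a constant unit vector.
The second condition gives $\omega^i=we^i$ with $h^2(f+w)=4\cJ$. More
generally, if $\omega^i=w_ie^i$ (no sum), then (\ref{structure}) gives
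$de^1=-(w_2+w_3)e^2\wedge e^3$ and $w_1w_2+w_1w_3-w_2w_3=k$, with
cyclic permutations. Hence
\be\label{www}
 w_1w_2=w_2w_3=w_3w_1=k .
\ee
In the present case $w^2=k$. So $k\neq-1$ and $h=h(t)$. The solutions
above are thus the only ones for the doublet.

\item For $I=2$, regard $\Phi$ as a real symmetric traceless
$3\times3$ matrix. Independence of the $T_i\Phi$ means that its
eigenvalues $\mu_i$ are distinct. The first condition in (\ref{three})
says that $\dot\Phi$ commutes with $\Phi$, so the eigenvectors do not
depend on time. Use them locally as the frame. Then $M$ is diagonal,
with $M_{11}\propto(\mu_2-\mu_3)^2$ and cyclically, and the
derivatives of the components of $\Phi$ are orthogonal to the
$T_i\Phi$. The second condition gives $\omega^i=w_ie^i$ with
$M_{ii}(f+w_i)=\cJ$ (no sums).

The three differences of distinct real numbers cannot all have the
same modulus, so the $M_{ii}$ are not all equal. For $k\neq0$ this
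contradicts (\ref{www}), which makes the $w_i$ equal. For $k=0$, two
of the $w_i$ vanish at each point, so two of the $M_{ii}$ equal
$\cJ/f$. The eigenvalues are then $\mu,0,-\mu$, with $\mu$ depending
only on $t$. It follows that $|D_i\Phi|^2=\cJ^2/M_{ii}$ for each $i$,
which violates the third condition.
\end{itemize}

In the remaining cases we use homogeneity. Since $\cJ\not\equiv0$, the
field strength (\ref{cond}) spans $su(2)$ at some time, and the only
gauge transformations preserving $A$ are $\pm1$. An infinitesimal
symmetry is therefore a Killing field, lifted to the spin bundle, plus
a flavor generator. From the known subalgebras of $so(4)$, $e(3)$ and
$so(3,1)$ (see Refs.~\cite{EM,PWZ}), every transitive algebra of
Killing fields contains one of the following simply transitive ones.
For $k=1$ it is one of the two $su(2)$ factors. For $k=0$ it is
spanned by $P_1$, $P_2$ and $P_3+wL_3$ in suitable axes. For $k=-1$ it
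is spanned, in a half-space model, by the horizontal translations and
by a dilation $X$, possibly combined with a rotation about the
vertical.
\begin{itemize}
\item Let $k=-1$, with $V$ and $U$ arbitrary. Let $\hat X$ be a
symmetry lying over $X$. The eigenvalues of ${\rm ad}\,\hat X$ on
flavor generators are imaginary. For a suitable sign of $X$, the
eigenvalues with positive real part belong exactly to the horizontal
translations. The corresponding spectral projector is a polynomial in
${\rm ad}\,\hat X$, so it maps symmetries to symmetries. Hence the
horizontal translations are symmetries with no flavor part. In the
frame
\[
 (e^1,e^2,e^3)=\frac{(dx,dy,dz)}{z},\qquad
 (\omega^1,\omega^2,\omega^3)=(e^2,-e^1,0),
\]
this means that $\Phi=\Phi(t,z)$. Then $D_1\Phi=(fT_1-T_2)\Phi$ and
$D_2\Phi=(fT_2+T_1)\Phi$, and (\ref{three}) gives
\be\label{open}
 0=\ip{T_1\Phi}{D_2\Phi}-\ip{T_2\Phi}{D_1\Phi}
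 =|T_1\Phi|^2+|T_2\Phi|^2 .
\ee
So $\Phi$ is a singlet, and $\cJ=0$.

\item Let $I=\frac32$ and $k=1$. The traceless part of $M$ depends
linearly and equivariantly on the traceless part of the quaternionic
operator $\Phi\Phi^\dagger$. That part lies in a spin-two space, as we
saw above, and its norm is a fixed multiple of $|\Phi|^2$. By Schur's
lemma the same is true of the traceless part of $M$. At the highest
weight vector, $M={\rm diag}(\frac34,\frac34,\frac94)$. Therefore
\be\label{quad}
 {\rm tr}\big(M-\tfrac54|\Phi|^2\big)^2=\tfrac32|\Phi|^4
\ee
for all $\Phi$, and $M$ is never isotropic for $\Phi\neq0$.

The flavor generators $S$ are imaginary quaternions, with
$\ip{S\Phi}{S'\Phi}=\ip{S}{S'}|\Phi|^2$. In particular, no nonzero $S$
annihilates $\Phi$. The flavor part of a symmetry is thus given by a
homomorphism from the transitive algebra to $sp(1)$. For $su(2)$ this
is zero or an isomorphism. In the invariant frame, at a base point,
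$D_i\Phi=(bT_i+S_i)\Phi$ with $b=f+c$ and
$\ip{S_i}{S_j}\propto\delta_{ij}$. By (\ref{three}),
\[
 \ip{S_i}{S_j}|\Phi|^2=(s-2b\cJ)\,\delta_{ij}+b^2M_{ij}.
\]
So $b=0$ throughout the interval. But $f=-c$ gives $\cJ=0$ in
(\ref{J}).

\item Let $I=\frac32$ and $k=0$. The transitive algebra is solvable,
so its image in $sp(1)$ has dimension at most one. If $w\neq0$, then
$P_1$ and $P_2$ are commutators and lie in the kernel. If $w=0$, we
choose the axes so that they do. At the origin, in the Cartesian frame
and up to the sign of $w$,
\[
 D_1\Phi=fT_1\Phi,\qquad D_2\Phi=fT_2\Phi,\qquad
 D_3\Phi=\big((f+w)T_3+S\big)\Phi ,
\]
with $w$ and $S$ constant. From (\ref{three}) we obtain
$M=|\Phi|^2{\rm diag}(m,m,m')$, $\cJ=fm|\Phi|^2$ and $s=f^2m|\Phi|^2$.
By (\ref{quad}) and the trace of $M$, the pair $(m,m')$ is
$(\frac34,\frac94)$ or $(\frac74,\frac14)$, and by continuity it is
constant. The squared norm of $S\Phi=D_3\Phi-(f+w)T_3\Phi$ gives
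\[
 |S|^2=mf^2-2mf(f+w)+m'(f+w)^2 .
\]
This quadratic equation for $f$ has constant coefficients, the leading
one being $m'-m\neq0$. Thus $f$ is constant, and (\ref{J}) gives
$fm|\Phi|^2=-2f^3/a^2$. This forces $f=0$ and $\cJ=0$.
\end{itemize}
This proves (C).

\section{Outlook}

For a simple gauge group, isotropy restricts the Higgs sector much
less than the comparison of the doublet with the triplet suggested. In
closed and flat universes a tetrahedral symmetry is enough, and only
the representations in (\ref{listA}) lack one. The open universe is
more selective because the equation $c^2=k$ in (\ref{closure}) has no
real root, so that full rotational symmetry is forced.

The negative statements have definite limits. In (A) and (B) they
concern isotropy enforced by symmetry. In (C) they concern the gauge
field (\ref{cond}), and homogeneity of the Higgs field is assumed
unless $I=\frac12,1,2$. We have not studied the stability of the new
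backgrounds, or the separate theta-term model of Ref.~\cite{GD}. The
tetrahedral group has an invariant symmetric tensor of rank three, so
perturbations of these exactly isotropic metrics need not be
isotropic. Their spectra might therefore distinguish the higher
multiplets from the doublet.

\begin{thebibliography}{99}

\bibitem{Henneaux} M.~Henneaux, J. Math. Phys. {\bf 23}, 830 (1982).

\bibitem{GV} D.V.~Gal'tsov and M.S.~Volkov, Phys. Lett. B {\bf 256},
17 (1991).

\bibitem{FM} P.~Forg\'acs and N.S.~Manton, Commun. Math. Phys.
{\bf 72}, 15 (1980).

\bibitem{MM} P.V.~Moniz and J.M.~Mour\~ao, Class. Quantum Grav.
{\bf 8}, 1815 (1991).

\bibitem{DK} B.K.~Darian and H.P.~K\"unzle, \emph{Cosmological
Einstein-Yang-Mills equations}, arXiv:gr-qc/9610026.

\bibitem{GD} D.V.~Gal'tsov and E.A.~Davydov, \emph{Yang-Mills
condensates in cosmology}, arXiv:1112.2943.

\bibitem{GD0} D.V.~Gal'tsov and E.A.~Davydov, \emph{Cosmological
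models with gauge fields}, arXiv:1012.2861.

\bibitem{EHK} H.~Emoto, Y.~Hosotani and T.~Kubota, Prog. Theor. Phys.
{\bf 108}, 157 (2002).

\bibitem{Alvarez} M.~\'Alvarez, J.B.~Orjuela-Quintana,
Y.~Rodr\'{\i}guez and C.A.~Valenzuela-Toledo, \emph{Einstein
Yang-Mills Higgs dark energy revisited}, arXiv:1901.04624.

\bibitem{AMSW} P.~Adshead, E.~Martinec, E.I.~Sfakianakis and
M.~Wyman, \emph{Higgsed Chromo-Natural Inflation}, arXiv:1609.04025,
Appendix B.

\bibitem{Orjuela} J.B.~Orjuela-Quintana, M.~\'Alvarez,
C.A.~Valenzuela-Toledo and Y.~Rodr\'{\i}guez, \emph{Anisotropic
Einstein Yang-Mills Higgs Dark Energy}, arXiv:2006.14016.

\bibitem{KN} J.~Kang and A.~Nicolis, \emph{Platonic solids back in the
sky: Icosahedral inflation}, arXiv:1509.02942.

\bibitem{BT} J.~Beltr\'an Jim\'enez and S.~Tsujikawa, \emph{Isotropic
universes with a preferred direction}, arXiv:2608.02458.

\bibitem{Palais} R.S.~Palais, Commun. Math. Phys. {\bf 69}, 19 (1979).

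\bibitem{WZ} J.F.~Willenbring and G.~Zuckerman, \emph{Small semisimple
subalgebras of semisimple Lie algebras}, arXiv:math/0408302.

\bibitem{TS} V.~Tsanov and Y.~Staneva, \emph{On reductive subgroups of
reductive groups having invariants in almost all representations},
arXiv:2110.11066.

\bibitem{MP} W.G.~McKay and J.~Patera, \emph{Tables of Dimensions,
Indices, and Branching Rules for Representations of Simple Lie
Algebras} (Dekker, New York, 1981).

\bibitem{Ovrut} B.A.~Ovrut, J. Math. Phys. {\bf 19}, 418 (1978).

\bibitem{Zimba} J.~Zimba, Electron. J. Theor. Phys. {\bf 3}, 143
(2006).

\bibitem{EM} G.F.R.~Ellis and M.A.H.~MacCallum, Commun. Math. Phys.
{\bf 12}, 108 (1969).

\bibitem{PWZ} J.~Patera, P.~Winternitz and H.~Zassenhaus, J. Math.
Phys. {\bf 16}, 1597 (1975).

\end{thebibliography}

\end{document}
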